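# A short proof that $\mathsf N(C_p\oplus C_{np})=2np-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang recently determined the zero-sum invariant $\mathsf N(G)$ and its extremal sequences for $G=C_p\oplus C_{np}$, where $n\ge2$ and $p\ge3$ is the smallest prime divisor of $np$. We give a short proof of the full theorem. It uses two lemmas, both proved here, and no outside result other than Kneser's addition theorem. The same proof covers $p=2$.

## 1. Introduction

A *sequence* over a finite abelian group $G$ is a finite multiset of elements of $G$, written multiplicatively. We write $|S|$ for its length and $\mathsf v_g(S)$ for the multiplicity of $g$ in $S$. The sequence is *weak-regular* if $\mathsf v_g(S)\le\operatorname{ord}(g)$ for all $g\in G$.

Call $S$ **bad** if it is weak-regular and $\mathsf v_g(T)<\mathsf v_g(S)$ for every nonempty zero-sum subsequence $T$ of $S$ and every term $g$ of $S$. The invariant $\mathsf N(G)$, introduced by Gao, Hong, Hui, Li, Yin and Zhao [2, 3], is one more than the maximum length of a bad sequence over $G$.

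**Theorem.** *Let $G=C_p\oplus C_m$, where $m=np$, $n\ge2$, and $p$ is the smallest prime divisor of $m$. Then $\mathsf N(G)=2m-1$. The bad sequences of length $2m-2$ are exactly*
$$
g^{m-1}h^{m-1},\qquad \operatorname{ord}(g)=\operatorname{ord}(h)=m,\qquad \langle g\rangle\ne\langle h\rangle .
$$

### Previous work

Gao et al. [3] proved $\mathsf N(C_k)\le 2k-\lceil2\sqrt{k+1}\,\rceil+1$ for $k\ge3$ and determined $\mathsf N(C_p^2)$. Jiang and Yang [4] showed that the cyclic bound is within one of the true value, and Newton and Yang [6] determined $\mathsf N(C_k)$ for all $k\ge3$.

For $p\ge3$, the Theorem is the main result of Yang [8, Theorem 1.2], whose proof is the only one I know of. That proof is an induction on $n$ resting on fourteen auxiliary statements (2.6–2.9 and 4.1–4.10 of [8]). It distinguishes regular sequences, which have fewer than $|H|$ terms in each proper subgroup $H$, from non-regular ones. Most of the work concerns the latter: one chooses a subgroup $H$ containing too many terms and argues according to the structure of $H$ and $G/H$. Besides Kneser's theorem, the proof uses:

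- the Qu–Han theorem on additive bases of $C_p\oplus C_{p^k}$ [7], and results on additive bases from [1];
- the results of [3] on $\mathsf N(C_k)$ and $\mathsf N(C_p^2)$;
- the Davenport constant of groups of rank two;
- Hall's marriage theorem.

### What is new

The proof below uses none of the results in this list. It needs no regular sequences, no induction on $n$, and no classification of subgroups or quotients. It also gives the case $p=2$, which is not covered by [8]: $\mathsf N(C_2\oplus C_{2n})=4n-1$ for all $n\ge2$, together with the extremal sequences.

The main change is the choice of subgroup. We delete all copies of a least frequent term and take the stabilizer of the set of subsums of what remains. If a long bad sequence has at least four distinct terms, a bound valid in every finite abelian group (Lemma 1) shows in a few lines that this stabilizer is trivial. Sequences with three distinct terms are handled by counting points in the gap of an arithmetic progression. These two arguments replace the whole analysis of non-regular sequences.

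Deleting a least frequent term and the block count in Lemma 2 are ideas from Yang's treatment of regular sequences [8, Lemma 4.1 and Corollary 4.2]. In our version of the block count, a cyclic shift replaces Hall's theorem. For cyclic groups, Lemma 1(b) is a slightly weaker form of the bound of [3]. The determinant in its proof also appears in the constructions of [8, Section 5] and [6].

## 2. Two lemmas

Let $\Sigma(S)$ be the set of sums of subsequences of $S$, **including the empty sum** $0$. Thus $\Sigma(ST)=\Sigma(S)+\Sigma(T)$. Let $S^{(g)}$ be $S$ with all copies of $g$ deleted, and let $S_L$ be the subsequence of all terms lying in a subgroup $L$. Terms are counted with multiplicity unless we say "distinct".

By definition, $S$ is bad if and only if
$$
\mathsf v_g(S)<\operatorname{ord}(g)\quad\text{and}\quad -\mathsf v_g(S)\,g\notin\Sigma(S^{(g)})\qquad\text{for every term $g$ of $S$.}\tag{1}
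$$
Deleting all copies of some elements from a bad sequence leaves a bad sequence.

The *stabilizer* of a set $A$ is the subgroup $\operatorname{st}(A)=\{x:x+A=A\}$.

**Kneser's theorem** ([5]; see [1, Lemma 2.1] for this form). *If $A_1,\dots,A_t$ are nonempty subsets of a finite abelian group and $L=\operatorname{st}(A_1+\dots+A_t)$, then*
$$
|A_1+\dots+A_t|\ge\sum_{i=1}^t|A_i+L|-(t-1)|L|.
$$

Let $R$ be a sequence over a finite abelian group $H$, let $L=\operatorname{st}(\Sigma(R))$, and let $e$ be the number of terms of $R$ outside $L$. Apply Kneser's theorem to the sets $\{0,x\}$, one for each term $x$ of $R$. Since $\Sigma(R)$ is a union of $L$-cosets, we obtain the standard estimates
$$
|\Sigma(R)|\ge(e+1)|L|,\qquad\text{and}\qquad e\le[H:L]-2\ \text{ if }\ \Sigma(R)\ne H.\tag{2}
$$
In particular, the subsums of any $p-1$ nonzero terms of $C_p$ cover $C_p$.

**Lemma 1.** *Let $S$ be a bad sequence over an abelian group $H$ of order $k$.*

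*(a) If $S$ has at least three distinct terms, then $|S|\le\frac32(k-2)$.*

*(b) In every case, $|S|\le2k-2\sqrt k$. In particular, $|S|\le 2k-2$.*

*Proof.* We use induction on $k$. For $k=1$ the sequence is empty, so let $k\ge2$.

(a) Let $g$ be a term of least multiplicity. Put $R=S^{(g)}$, $L=\operatorname{st}(\Sigma(R))$, $\ell=|L|$ and $j=[H:L]$. By (1), $\Sigma(R)\ne H$, so $j\ge2$. Apply the induction hypothesis to $R_L$ and (2) to the other terms of $R$:
$$
\tfrac23|S|\le|R|\le(2\ell-2)+(j-2)=k-2-(\ell-1)(j-2)\le k-2.
$$

(b) Unless $S$ has exactly two distinct terms, each of order $k$, part (a) and (1) give
$$
|S|\le(k-1)+(k/2-1)\le 2k-2\sqrt k,
$$
where the last inequality is $(\sqrt k-2)^2\ge0$.

So let $S=g^{k-a}h^{k-b}$, where $g$ and $h$ each generate $H$ and $0<a,b<k$. Choose $0<a',b'<k$ with
$$
ag+b'h=0,\qquad a'g+bh=0.
$$
Then $-(k-a)g=(k-b')h$, so (1) forces $b'<b$. Likewise $a'<a$. Eliminating $h$ gives $(ab-a'b')g=0$, so $ab-a'b'$ is a positive multiple of $k$. Hence $a+b\ge2\sqrt{ab}\ge2\sqrt k$. ∎

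From now on $G$, $p$, $n$ and $m$ are as in the Theorem. Note that $n\ge p$, so $m\ge p^2$. The subgroup $K=pG$ is cyclic of order $n$, and $G/K\cong C_p^2$. Hence $G$ has $p+1$ subgroups of index $p$. They cover $G$, and any two of them intersect in $K$.

**Lemma 2.** *Let $R$ be a sequence of nonzero elements of $G$ with $\operatorname{st}(\Sigma(R))=\{0\}$. If its terms lie in the union of $t\ge1$ distinct subgroups $H_1,\dots,H_t$ of index $p$, then*
$$
|R|\le m+t(p-2).
$$

*Proof.* For every subsequence $U$ of $R$, the set $\Sigma(U)$ is a summand of $\Sigma(R)$, so it has trivial stabilizer. Thus $|\Sigma(U)|\ge|U|+1$ by (2). This settles $t=1$, since $|H_1|=m$.

Let $t\ge2$. If some $H_i\setminus K$ contains at most $p-2$ terms of $R$, delete them and use induction on $t$. Otherwise, for each $i$, let $T_i$ consist of $p-1$ terms of $R$ from $H_{i+1}\setminus K$, with indices modulo $t$. The $T_i$ are disjoint. Distribute the remaining terms so that $R=\prod_{i=1}^t T_iU_i$, where $U_i$ is a possibly empty sequence over $H_i$.

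The terms of $T_i$ are nonzero in $G/H_i\cong C_p$, so $\Sigma(T_i)$ meets all $p$ cosets of $H_i$. Therefore $|\Sigma(T_iU_i)|\ge p|\Sigma(U_i)|\ge p(|U_i|+1)$. Since $\Sigma(R)\ne G$ and $t-1\le p$, Kneser's theorem gives
$$
pm>|\Sigma(R)|\ge\sum_{i=1}^t p(|U_i|+1)-(t-1)\ge p\bigl(|R|-t(p-2)-1\bigr).
$$
The lemma follows. ∎

## 3. Proof of the Theorem

Let $S$ be a bad sequence over $G$ with $|S|\ge2m-2$, and let $d$ be the number of its distinct terms.

### 3.1. At most two distinct terms

If $d\le2$, then (1) forces $S=g^{m-1}h^{m-1}$, with $g\ne h$ both of order $m$. Since $-(m-1)g=g$ and $-(m-1)h=h$, condition (1) says that such a sequence is bad exactly when $g\notin\langle h\rangle$ and $h\notin\langle g\rangle$. This is equivalent to $\langle g\rangle\ne\langle h\rangle$. The pair $g=(0,1)$, $h=(1,1)$ is an example.

It remains to show that $d\ge3$ is impossible.

### 3.2. Three distinct terms

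Write $S=f^cg^bh^a$ with $c\ge b\ge a\ge1$. Since $\operatorname{ord}(f)>c\ge(2m-2)/3\ge m/2$, the element $f$ has order $m$. Thus $H=\langle f\rangle$ has index $p$, and $K=\langle pf\rangle$.

Let $x^w$ be either $g^b$ or $h^a$. We claim that if $y\notin\Sigma(f^cx^w)$ and $y-ix\in H$ for an integer $i\ge0$, then
$$
c+p\left\lfloor\frac{w-i}{p}\right\rfloor\le m-2.\tag{3}
$$
Put $s=\lfloor(w-i)/p\rfloor$. For $s<0$ the claim follows from $c<m$. For $s\ge0$, the elements $y-(i+jp)x$ with $0\le j\le s$ are distinct, because $w<\operatorname{ord}(x)$. They lie in one coset of $\langle pf\rangle$ in $H$ and avoid $\{0,f,\dots,cf\}$. Their coefficients with respect to $f$ are therefore $s+1$ distinct integers in $[c+1,m-1]$, all congruent modulo $p$. Hence $ps\le m-2-c$, which is (3).

**Suppose $g\in H$.** Take $x=h$, $y=-bg$ and $i=0$ in (3), to get $c+p\lfloor a/p\rfloor\le m-2$. If $a\ge p$, then $a\le2p\lfloor a/p\rfloor$, so $|S|\le2c+a\le2m-4$. If $a<p$, then Lemma 1(b), applied to $f^cg^b$ over $H$, gives
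$$
|S|\le2m-2\sqrt m+p-1\le2m-p-1.
$$
Both bounds contradict $|S|\ge2m-2$.

**Suppose $g\notin H$.** Take $x=g$ and $y=-ah$, and choose $0\le i\le p-1$ with $y-ig\in H$. With $u=\lfloor(b+1)/p\rfloor$, inequality (3) and the definition of $u$ give
$$
c\le m+p-2-pu,\qquad pu-1\le b\le pu+p-2.
$$
From $b\le c$ we get $2pu\le m+p-1$, so $2u\le n$. Also,
$$
2m-2\le c+2b\le m+pu+3p-6,
$$
so $n-u\le3-4/p$. In particular, $p\le n\le2(n-u)\le4$. Thus $p\le3$, which in turn gives $n-u\le1$. Hence $p=n=2$ and $u=1$.

In this last case $c\le2$ and $|S|\ge6$, so $S=f^2g^2h^2$. Both $2f$ and $2g$ equal the nonzero element of $K\cong C_2$. Hence $f^2g^2$ has sum zero, and $S$ is not bad.

### 3.3. At least four distinct terms

Let $g$ be a term of least multiplicity $v$, and put $R=S^{(g)}$. Then $\Sigma(R)\ne G$ by (1), and
$$
|R|\ge\tfrac34|S|\ge\tfrac32(m-1).\tag{4}
$$

**Step 1: the stabilizer $L=\operatorname{st}(\Sigma(R))$ is trivial.** Suppose not. Then $\ell=|L|$ and $j=[G:L]$ are both at least $p$. Since $\ell j=pm$ and $(\ell-p)(j-p)\ge0$, we have
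$$
\ell\le m,\qquad \ell+j\le m+p.
$$
Write $|R|=|R_L|+e$. The sequence $R_L$ is bad over $L$, and $e\le j-2$ by (2).

If $e=0$, then Lemma 1(a) gives $|R|\le\frac32(m-2)$, contrary to (4). So $R$ has a term outside $L$, and $v\le e$ by the minimality of $v$.

If $\ell$ is composite, then $\ell\ge p^2$, and Lemma 1(b) gives the contradiction
$$
|S|=|R_L|+e+v\le(2\ell-2p)+2(j-2)\le2m-4.
$$
If $\ell$ is prime, then $\ell=p$ or $\ell\mid n$, so $\ell\le n$. Lemma 1(b) now gives
$$
|R|\le(2\ell-2)+(j-2)\le m+p+n-4<\tfrac32(m-1),
$$
where the last inequality is $(n-2)(p-2)+1>0$. This contradicts (4). Hence $L=\{0\}$.

**Step 2: $n=p$, $d\ge p+1$ and $v\ge p$.** Put $t=\min\{d-1,p+1\}\ge3$. The terms of $R$ are nonzero and lie in the union of $t$ subgroups of index $p$. Lemma 2 therefore gives
$$
tv\le|R|\le m+t(p-2),\qquad v=|S|-|R|\ge m-2-t(p-2).\tag{5}
$$
Eliminating $v$ yields $(t-1)m\le(p-2)t^2+pt$. Subtracting $(t-1)p^2$ from both sides, we get
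$$
0\le(t-1)\,p\,(n-p)\le(t-p)\bigl((p-2)t-p\bigr).
$$
The right side is negative when $3\le t<p$. So $t=p$ or $t=p+1$, and in particular $d\ge p+1$. The right side is then $0$ or $p^2-2p-2$, respectively. In both cases it is less than $(t-1)p$, so $n=p$. Finally, (5) gives
$$
v\ge p^2-2-(p+1)(p-2)=p.
$$

**Step 3: the contradiction.** We now have $G=C_p\oplus C_{p^2}$ and $K\cong C_p$. Since $v\ge p$, every term of $S$ has order $p^2$ by (1), so it generates a subgroup of index $p$. One of the $p+1$ subgroups of index $p$, namely $\{x:px=0\}$, is not cyclic. As $d\ge p+1$, two distinct terms $f,h$ of $S$ generate the same subgroup.

Choose $p-1$ further distinct terms $x_1,\dots,x_{p-1}$ of $S$. The $p-1$ elements $px_i$ are nonzero in $K$, so their subsums cover $K$. Therefore
$$
\langle h\rangle=\{0,f,\dots,(p-1)f\}+K\subseteq\Sigma\bigl(f^{p-1}x_1^p\cdots x_{p-1}^p\bigr)\subseteq\Sigma(S^{(h)}).
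$$
This contradicts (1) and completes the proof. ∎

**Remark.** For completeness, (1) also gives the general lower bounds stated in [8, Theorem 1.1]. Let $e_1,\dots,e_r$ be a basis of a finite abelian group $A$, with orders $1<n_1\mid\dots\mid n_r$. Yang's elements $e_r,\ e_r+e_1,\dots,e_r+e_{r-1}$ form a basis of $A/qA$ for any prime $q\mid n_1$, so none lies in the subgroup generated by the others. Taking each of them $n_r-1$ times gives a bad sequence, whence $\mathsf N(A)\ge r(n_r-1)+1$. Also, a product of bad sequences, one over each summand $\langle e_i\rangle$, is bad. This gives the bound $\mathsf N(A)\ge1+\sum_i(\mathsf N(C_{n_i})-1)$ of [3].
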